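\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ee}{\varepsilon}
\newcommand{\ic}{\mathbin{\square}}

\begin{document}

\title{Renormings with optimal asymptotic moduli and property $(\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine asymptotic smoothness and convexity in one norm with no loss in the moduli. For operators on separable spaces we do this for all ordinals. For separable reflexive spaces we also upgrade asymptotic uniform convexity to property $(\beta)$ of Rolewicz with the same modulus, which is optimal. In particular, a separable space has an equivalent $(\beta)$ norm of power type $q$ if and only if it is reflexive, has Szlenk index at most $\omega$, and has an equivalent asymptotically uniformly convex norm of power type $q$. We show that this characterization fails without separability.
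\end{abstract}

\maketitle

\section{Introduction}

Asymptotic uniform smoothness (AUS) and asymptotic uniform convexity (AUC) go back to Milman \cite{M}. By \cite{KOS,Ra}, a Banach space $X$ has an equivalent AUS norm exactly when $Sz(X)\le\omega$. By \cite{Kut,DKLR}, it has an equivalent norm with property $(\beta)$ exactly when it is reflexive and $Sz(X),Sz(X^*)\le\omega$. Causey and Dilworth \cite[Theorems 1.2 and 1.3]{CD} extended both results to operators, and the first to all ordinals. They also showed that a weakly compact $A:X\to X$ with $Sz(A)\le\omega^{\xi+1}$ and $Sz(A^*)\le\omega^{\zeta+1}$ is both $\xi$-AUS and $\zeta$-AUC for a single equivalent norm.

The power types attainable for smoothness alone are known \cite{GKL,C2}. The constructions above which combine smoothness with convexity lose information twice. First, Asplund averaging turns an AUS norm of power type $p$ and an AUC norm of power type $q$ into a norm with power types $p$ and $4q$ \cite[Section 4]{DKLR}. Second, even from a norm with power types $p$ and $q$, the known estimate \cite[Theorem 5.2]{DKRRZ} gives $(\beta)$ only with power type $p(q-1)/(p-1)$. This exceeds $q$ whenever $p<q$, and it is unbounded as $p\to1$. For uniform convexity and smoothness of power type, the analogue of the first loss was recently removed in \cite{FHBL}.

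We remove both losses, for arbitrary moduli, in separable spaces. Write $f\lesssim g$ if $f(t)\le g(Ct)$ for some $C$ and all small $t>0$. The moduli are defined in Section 2.

\begin{theorem}\label{A}
Let $X$ be separable, $A:X\to X$ an operator, and $\xi,\zeta$ ordinals. Suppose that one equivalent norm on $X$ makes $A$ $\xi$-AUS with modulus $\rho$, and another makes $A^{**}$ $w^*$-$\zeta$-AUC with modulus $\delta$. Then for a single equivalent norm, $\rho_\xi(\cdot;A)\lesssim\rho$ and $\delta_\zeta(\cdot;A)\gtrsim\delta$.
\end{theorem}

Under the hypotheses of Causey and Dilworth the two norms exist \cite[Theorem 5.3, Corollary 5.5]{CD}. If $X$ is reflexive, $\delta$ is just the $\zeta$-AUC modulus of $A$.

Our main result concerns $(\beta)$. Every norm satisfies $\bar\beta\lesssim\bar\delta$, so the next theorem shows that the attainable $(\beta)$ moduli are exactly the attainable AUC moduli.

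\begin{theorem}\label{B}
Let $X$ be separable and reflexive. Suppose that $X$ has an equivalent AUS norm with modulus $\rho$ and an equivalent AUC norm with modulus $\delta$. Then for a single equivalent norm, $\bar\rho\lesssim\rho$ and $\bar\beta\gtrsim\delta$.
\end{theorem}

Together with the qualitative results above, this gives the following.

\begin{corollary}
Let $1<q<\infty$. A separable space $X$ has an equivalent $(\beta)$ norm of power type $q$ if and only if it is reflexive, $Sz(X)\le\omega$, and it has an equivalent AUC norm of power type $q$.
\end{corollary}

The qualitative results need no separability assumption, so one would expect the same here. This turns out to be false.

\begin{theorem}\label{C}
For all $1<p<q<\infty$ there is a reflexive space $X$ of density $\aleph_\omega$ which has an equivalent AUS norm of power type $p$ and an equivalent AUC norm of power type $q$, but no equivalent $(\beta)$ norm of power type $q$. Every separable subspace of $X$ does have such a norm.
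\end{theorem}

\section{Preliminaries}

Scalars are real, except in Section 5, where we construct a complex space and regard it as real. The letters $c,C$ denote positive constants which may change from line to line. Results of \cite{CD} are numbered as in the arXiv version.

A $B$-tree $B$ is a set of non-empty finite sequences closed under non-empty initial segments. Removing maximal members repeatedly gives the derived trees $B^\gamma$, and the order of $B$ is the least $\gamma$ with $B^\gamma=\varnothing$. A collection $(u_t)_{t\in B}$ is \emph{weakly null} if, for all $\gamma$ and $t\in(B\cup\{\varnothing\})^{\gamma+1}$, zero is in the weak closure of the vectors indexed by the immediate successors of $t$ in $B^\gamma$. For $A:X\to X$ put
\[
\rho_\xi(\sigma;A)=\sup\inf_u\|x+\sigma Au\|-1,\qquad
\delta_\xi(\tau;A)=\inf\sup_t\Big\|x+\tau\sum_{s\preceq t}u_s\Big\|-1 .
\]
In both formulas $(u_t)$ ranges over weakly null collections of order $\omega^\xi$. In the first, $x,u_t\in B_X$ and $u$ ranges over the convex hulls of branches. In the second, $\|x\|\ge1$ and $\|Au_t\|\ge1$. The operator is $\xi$-AUS if $\rho_\xi(\sigma;A)=o(\sigma)$, and $\xi$-AUC if $\delta_\xi(\cdot;A)>0$. The $w^*$ versions are analogous. By \cite[Propositions 2.2 and 3.2]{CD}, $\rho_\xi$ is convex, and for $0<\sigma,\tau\le1$,
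\begin{equation}\label{dual}
\delta^{w^*}_\xi(\tau;A^*)\ge\sigma\tau\quad\Longrightarrow\quad\rho_\xi(\sigma;A)\le\sigma\tau .
\end{equation}

For $\xi=0$ and $A=I_X$ we write $\bar\rho,\bar\delta$. We also put
\[
\bar\beta(t)=1-\sup\Big\{\inf_n\tfrac12\|x+x_n\|:\ x,x_n\in B_X,\ \inf_{m\ne n}\|x_m-x_n\|\ge t\Big\}.
\]
Power type means $\bar\rho\lesssim t^p$, $\bar\delta\gtrsim t^q$ or $\bar\beta\gtrsim t^q$, respectively.

Let $X$ be reflexive, and put $f^*(t)=\sup_{0\le\sigma\le1}(\sigma t-f(\sigma))$ for a modulus $f$. By Young duality \cite[Section 2]{DKLR}, $\bar\delta_{X^*}$ is equivalent to $\bar\rho_X^{\,*}$ and $\bar\rho_{X^*}$ to $\bar\delta_X^{\,*}$. The functions $\bar\rho(t)/t$ and $\bar\delta(t)/t$ are non-decreasing. Hence, if $F=\max\{1,\|\cdot\|\}$, $R\ge\max\{1,\|y\|\}$, and $(u_n)$ is weakly null with $\|u_n\|\to t$, then
\begin{equation}\label{inc}
\limsup F(y+u_n)\le F(y)+\bar\rho(t),\qquad \liminf\|y+u_n\|\ge\|y\|+\bar\delta(t/R).
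\end{equation}
By compactness, such inequalities hold up to any given error for all $y$ in a compact set and all $u$ in a given ball of a suitable closed finite codimensional subspace.

To see that $\bar\beta\lesssim\bar\delta$, let $\|x\|=1$, let $(u_n)$ be weakly null with $\|u_n\|=t$, and suppose $\|x+u_n\|\le1+d\le2$. A subsequence of $x_n=(x+u_n)/(1+d)$ is $t/4$-separated, and $\liminf\|x+x_n\|\ge2-d$. Thus $\bar\beta(t/4)\le d/2$.

We use two elementary observations repeatedly. Let $f$ be even and convex with $f(0)=0$. Suppose that $\{f\le1\}$ is the ball of an equivalent norm $|\cdot|$ and that $f$ is Lipschitz on twice this ball. Comparing $f(x)$ with $f(x/|x|)=1$ gives, for $0\le\eta\le1$,
\begin{equation}\label{level}
\begin{gathered}
f(x)\le1+\eta\Rightarrow|x|\le1+\eta,\qquad f(x)\le1-\eta\Rightarrow|x|\le1-c\eta,\\
f(x)\ge1+\eta\Rightarrow|x|\ge1+c\eta .
\end{gathered}
\end{equation}
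Next, if a function $G-\Lambda F$ is within $\ee$ of its supremum at $y$, then
\begin{equation}\label{max}
G(y+u)-G(y)\le\Lambda\big(F(y+u)-F(y)\big)+\ee\qquad\text{for all }u .
\end{equation}

\section{General renorming results}

In this section we prove Theorem \ref{A}. Call a continuous convex function $f$ on $X$ \emph{$\rho$-smooth at $x$} if $\inf_uf(x+\sigma Au)\le f(x)+\rho(\sigma)$ for all $0<\sigma\le1$ and all weakly null collections in $B_X$ of order $\omega^\xi$, with $u$ as above. On $X^*$ we use the same term with $A^*$ and $\zeta$. Continuous affine functions are $0$-smooth. In this section a star on a function denotes its Fenchel conjugate, and $\ic$ is infimal convolution.

\begin{lemma}\label{lattice}
If $f_i$ is $\rho_i$-smooth at $x$ for $i=1,2$, then $f_1+f_2$ is $(\rho_1+\rho_2)$-smooth and $\max\{f_1,f_2\}$ is $\max\{\rho_1,\rho_2\}$-smooth at $x$.
\end{lemma}

\begin{proof}
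Let $h_i(u)=f_i(x+\sigma Au)-f_i(x)-\rho_i(\sigma)$. It suffices to exclude that $\max\{h_1,h_2\}\ge\ee>0$ on the convex hull of every branch. In that case, for each maximal $t$, separation gives affine functions $a_i^t\le h_i$ with $\max_ia_i^t(u_s)\ge\ee$ for all $s\preceq t$. Colour $(s,t)$ by an index attaining this maximum.

We apply the Ramsey theorem \cite[Proposition 4.6(iii)]{C1}, as in the proof of \cite[Proposition 2.2]{CD}. It gives a monotone map $\theta$ with $(u_{\theta(s)})$ weakly null of order $\omega^\xi$, and maximal nodes $e(t)\succeq\theta(t)$, such that all pairs $(\theta(s),e(t))$ with $s\preceq t$ and $t$ maximal have the same colour $i$. Then $h_i\ge\ee$ on the convex hull of every branch of $(u_{\theta(s)})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Call the two norms $|\cdot|_1,|\cdot|_2$, and let $\psi=\rho_\zeta(\cdot;A^*)$ for the second. Put $F=\max\{1,|\cdot|_1\}^2$, and define $G$ on $X$ by $G^*=\max\{1,|\cdot|_2^*\}^2$. On each bounded set, $F$ is $C\rho$-smooth and $G^*$ is $C\psi$-smooth.

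Choose $\Lambda$ so that $G-\Lambda F\to-\infty$ at infinity. Take a bounded sequence $(y_k)$ satisfying \eqref{max} with $\ee=2^{-k}$, and $\mu_k\in\partial G(y_k)$. Put
\begin{align*}
G_k(u)&=G(y_k+u)-G(y_k)-\mu_k(u),\\
F_k(u)&=\Lambda F(y_k+u)-\Lambda F(y_k)-\mu_k(u)+2^{-k}.
\end{align*}
Then $0\le G_k\le F_k$, $F_k(0)=2^{-k}$ and $G_k^*(0)=0$. Uniformly in $k$, the functions $F_k$ and $G_k^*$ tend to infinity at infinity. On bounded sets they are uniformly bounded, and $C\rho$-smooth and $C\psi$-smooth respectively.

Let $L_0=F$ and $U_0=C(G+2)\ge L_0$. Let $(x_k)$ be dense in a ball $D$ containing twice the set $\{F\le1+U_0(0)\}$. Recursively choose $\lambda_k\in\partial U_{k-1}(x_k)$ and put
\begin{align*}
\ell_k&=U_{k-1}\ic(F_k+\lambda_k)-2^{-k},& L_k&=\max\{L_{k-1},\ell_k\},\\
H_k&=L_k+G_k(\cdot-x_k),& U_k&=\operatorname{conv}\min\{U_{k-1},H_k\}.
\end{align*}
Then $L_{k-1}\le L_k\le U_k\le U_{k-1}$, so the $\lambda_k$ lie in a fixed ball $D'$. Also
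\begin{equation}\label{tangent}
\ell_k\ge U_{k-1}(x_k)+\lambda_k(\cdot-x_k)-2^{-k}.
\end{equation}

The function $U_{k-1}-\lambda_k$ is minimal at $x_k$. So in the infimum defining $\ell_k(x)$ we need only arguments $u$ of $F_k$ with $F_k(u)\le F_k(x-x_k)$. For $x\in D$ these lie in a fixed ball. Hence $\ell_k$ is $C\rho$-smooth on $D$, with $C$ independent of $k$, and by Lemma \ref{lattice} so is $L_k$. Dually, $H_k^*=L_k^*\ic(G_k^*+x_k)$, and by \eqref{tangent} the function $L_k^*-x_k$ is within $2^{-k}$ of its minimum at $\lambda_k$. The same argument shows that $H_k^*$ and $U_k^*=\max\{U_{k-1}^*,H_k^*\}$ are $C\psi$-smooth on $D'$.

Let $V=\sup L_k$. From $\ell_k\le V\le H_k$ and $G_k\le F_k$ we get
\begin{equation}\label{sand}
V\le L_k+F_k(\cdot-x_k),\qquad V^*\le U_{k-1}^*+G_k^*(\cdot-\lambda_k)+2^{-k}.
\end{equation}
The first majorant is $C\rho$-smooth at $x_k$, where its value is at most $V(x_k)+2^{-k}$. Since $V$ is Lipschitz on bounded sets, $V$ is $C\rho$-smooth on $D$. So is $f(x)=V(x)+V(-x)-2V(0)$. The second majorant is $C\psi$-smooth at $\lambda_k$, where its value is at most $\lambda_k(x_k)-V(x_k)+2^{-k}$.

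Let $(u_t)$ be weakly null of order $\omega^\zeta$ with $|Au_t|_2\ge1$, and put $S_t=\sum_{s\preceq t}u_s$. Fix $k$, $\ee>0$ and $\lambda'\in\partial V(-x_k)$. Apply \cite[Proposition 2.1, Lemma 3.4]{CD} to $A^*$. After passing to a subcollection of the same order with lengths preserved, there is a weakly null $(x_t^*)$ in the dual ball with
\[
x_s^*(AS_t)\ge\tfrac12-\ee,\qquad |x_s^*(Ax_k)|,\ |\lambda_k(S_t)|,\ |\lambda'(S_t)|\le\ee\qquad(s\preceq t).
\]
Now apply Fenchel's inequality to $x_k+\tau S_t$ and $\lambda_k+\sigma A^*x^*$, where $x^*$ is the convex combination along a branch supplied by \eqref{sand}. Letting $\ee\to0$, and then using the density of $(x_k)$, we obtain
\[
\sup_tf(x+\tau S_t)\ge f(x)+\sigma\tau/2-C\psi(\sigma)\qquad(x\in D,\ 0<\sigma\le1).
\]

If no such collection has bounded sums $S_t$, the convexity modulus is infinite for every norm. Otherwise $\delta(\tau)=O(\tau)$. For small $\tau_0$ take $\sigma=\min\{1,\delta(\tau_0)/\tau_0\}$, so that $\psi(\sigma)\le\sigma\tau_0$ by \eqref{dual}. Take for $\tau$ a large fixed multiple of $\tau_0$. By \eqref{level}, the norm with ball $\{f\le1\}$ has both required moduli.
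\end{proof}

\section{Property $(\beta)$}

To prove Theorem \ref{B}, we construct a function on the dual space whose increments in weakly null directions satisfy a doubling condition.

\begin{proposition}\label{key}
Let $Z$ be separable and reflexive, and let $G$ be a norm with $\|\cdot\|\le G\le\kappa\|\cdot\|$. Let $\varphi,\psi$ be convex increasing functions on $[0,\infty)$ which vanish at $0$, and let $s,K>1$. Suppose that
\begin{enumerate}[(i)]
\item $\varphi$ is $1$-Lipschitz and $\varphi(t)\ge ct^s$ on $[0,4]$;
\item $\liminf G(y+u_n)\ge G(y)+\varphi(t)$ if $\|y\|\le10$ and $(u_n)$ is weakly null with $\|u_n\|\to t\le10$;
\item $\bar\rho_Z\le\psi$, $\psi(1)\ge1$, $\psi(4t)\le K\psi(t)$ and $\psi(t)\le Kt$.
\end{enumerate}
Then there are $\theta>0$ and an even convex $g$ on $Z$, with $g(0)=0$, bounded on bounded sets and tending to infinity at infinity, with the following property. If $(e_n)$ is weakly null, $\|e_n\|\to t$ and $g(z+e_n)\to g(z)+\Delta$, then
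\begin{enumerate}[(a)]
\item $\Delta\le C\psi(t)$, provided $t\le1$;
\item $\Delta\ge c\varphi(t/3)$;
\item $\limsup g(z+2e_n)\le g(z)+\Delta/\theta$.
\end{enumerate}
\end{proposition}

We first deduce the theorem. By \cite{KOS}, $X$ has an equivalent AUS norm of some power type $p>1$. This lets us make $\delta$ regular.

\begin{lemma}\label{reg}
Let $1<r<p$ and $\tilde\delta(t)=\sum_{l\ge0}2^{lr}\delta(2^{-l}t)$. Then $\tilde\delta$ is finite, and $X$ has an equivalent norm with $\bar\delta\gtrsim\tilde\delta$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ have AUC modulus $\delta$, and let $a=2^{-l}$. Apply \eqref{max} with $G=\|\cdot\|$, with $F$ the maximum of $1$ and the norm of power type $p$, and with $\ee=a^p$. By \eqref{inc}, we get $y$, bounded independently of $l$, and a finite codimensional $M$ with
\[
0\le\|y+au\|-\|y\|\le Ca^p\qquad(u\in3B_M).
\]
Choose a finite dimensional $E$ with $B_X\subset2B_E+M$. For $x\in B_X$ put
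\[
G_l(x)=a^{-p}\min\{\|y+a(x-e)\|-\|y\|:\ e\in2B_E,\ x-e\in M\}.
\]
This function is convex and $0\le G_l\le C$. Let $x,x+u_n\in B_X$, with $(u_n)$ weakly null and $\|u_n\|\to t$. Passing to a subsequence along which the minimizers $e$ converge, \eqref{inc} gives $\liminf G_l(x+u_n)\ge G_l(x)+a^{-p}\delta(cat)$. So the bounded function $H(x)=\sum_l2^{l(r-p)}(G_l(x)+G_l(-x))$ satisfies $\liminf H(x+u_n)\ge H(x)+\tilde\delta(ct)$. Apply \eqref{level} to $H-H(0)+4\|\cdot\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Give $Z=X^*$ the dual of the norm from Lemma \ref{reg}. From $\tilde\delta(t/2)\le2^{-r}\tilde\delta(t)$ we get $0<\tilde\delta^*(2^{r-1}t)\le2^r\tilde\delta^*(t)$. So $\psi=C\tilde\delta^*$ satisfies (iii) for large $C$. Let $G$ be a multiple of the sum of the duals of the two AUS norms, and let $\rho_0(\sigma)=\sigma^p$. For small $c$, the function $\varphi(t)=\rho^*(ct)+\rho_0^*(ct)$ satisfies (i) and (ii) with $s=p/(p-1)$.

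Renorm $X$ so that the dual ball is $\{g\le1\}$. By (b) and \eqref{level}, $\bar\delta_Z\gtrsim\rho^*$. Hence $\bar\rho_X\lesssim\rho$.

Let $x,x_n$ be in the new ball, with $(x_n)$ $t$-separated. We pass to subsequences freely. Assume $x_n\to y$ weakly and $|x_n-y|\ge t/2$. Take norming functionals for $x_n-y$ and subtract their weak limit. This gives a weakly null $(v_n)$ in $Z$ with $|v_n|\le2$ and $\lim v_n(x_n)\ge t/2$. Let $z+e_n$ norm $x+x_n$, with $(e_n)$ weakly null, and put $\Delta=1-g(z)$. For small $\sigma$, (a) and (c) give
\[
g(z+e_n+\sigma v_n)\le\tfrac12g(z+2e_n)+\tfrac12g(z+2\sigma v_n)\le1+\Delta/\theta+C\psi(\sigma)+o(1).
\]
Put $\eta=\sigma t/2-C\psi(\sigma)$. Since the new dual norm is at most $\max\{1,g\}$, and by \eqref{level},
\[
\lim(z+e_n)(x_n)\le\min\{1,\,1+\Delta/\theta-\eta\},\qquad \lim(z+e_n)(x)\le1-c\Delta .
\]
Whether or not $\Delta\ge\theta\eta/2$, we get $\lim|x+x_n|\le2-c\eta$. Given a small $\tau$, take $\sigma=\tilde\delta(\tau)/\tau$, so that $\tilde\delta^*(\sigma)\le\sigma\tau$. If $t$ is a large fixed multiple of $\tau$, it follows that $\bar\beta(t)\ge\tilde\delta(\tau)\ge\delta(\tau)$.
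\end{proof}

We now prove Proposition \ref{key}. We lift $Z$ to a sequence space, in the spirit of the skipped blockings of \cite{KOS,OS}. The optimization over block decompositions follows Prus \cite{Pr}, and the use of an extremal value over random processes is modelled on Pisier \cite{Pi}.

Let $F=\max\{1,\|\cdot\|\}$ and $\Lambda=2\kappa$. Choose $y_n\in2B_Z$ satisfying \eqref{max} with $\ee=\kappa2^{-n}$; we may take $y_0=0$. For finite dimensional $L$, let $M(L,n)$ be a closed finite codimensional subspace such that
\begin{align}
F(y+u)&\le F(y)+\psi(\|u\|)+2^{-n},\label{F}\\
G(y+u)&\ge G(y)+\varphi(\|u\|)-2^{-n}\label{G}
\end{align}
for all $y\in L$ and $u\in M(L,n)$ of norm at most $10$.

Let $(f_n)$ be dense in $Z^*$ and let $\ee_n=2^{-n}/(6\kappa(n+1))$. Put $L_0=\{0\}$ and $M_0=M_1=Z$. Given $L_{n-1}$ and $M_n$, let $\pi_n$ be a finite rank projection with kernel $M_n$. For $h\in B_Z$ put $M^h=M(L_{n-1}+\mathbb Rh,n)$ and
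\[
U^h=\{z:\ \|\pi_n(z-h)\|<\ee_n,\ \operatorname{dist}(z-h,M^h)<\ee_n\}.
\]
These sets are weakly open, so $B_Z\subset\bigcup_{h\in H_n}U^h$ for a finite $H_n$. Define
\begin{align*}
L_n&=L_{n-1}+\operatorname{span}(H_n\cup\{y_n\})+\pi_nZ,\\
M_{n+1}&=M_n\cap M(L_n,n)\cap\ker f_n\cap\bigcap_{h\in H_n}M^h .
\end{align*}
Then $\bigcap M_n=\{0\}$, and \eqref{F}, \eqref{G} apply to $y\in L_n$ and $u\in M_{n+1}$ for every $n\ge0$.

Let $W$ be the space of finitely supported sequences $(w_n)_{n\ge1}$ with $w_n\in L_n\cap M_{n-1}$, and let $\Sigma w=\sum w_n$. Write $P_I$ for restriction to an interval $I$. Write $P_k$ and $Q_k$ for restriction to $[1,k]$ and $(k,\infty)$. Put
\[
V(w)=\sup\sum_I\varphi(\|\Sigma P_Iw\|),
\]
where the supremum is over finite families of disjoint intervals.

\begin{lemma}\label{lift}
Let $k\ge0$ and $z\in B_Z\cap M_{k+1}$. Then $z$ is a limit of vectors $\Sigma w$, where $w\in Q_kW$, $\|\Sigma P_Iw\|\le4$ for all $I$, and
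\[
V(\lambda w)\le C(\psi(\lambda)+2^{-k})\quad(0<\lambda\le1),\qquad V(\lambda w)\le C\lambda^{s+1}\quad(\lambda\ge1).
\]
\end{lemma}

We call such a $w$ a \emph{$k$-lift}.

\begin{proof}
Put $z_n=0$ for $n\le k$. For $n>k$ choose $h\in H_n$ with $z\in U^h$, and put $z_n=h+\pi_n(z-h)$. Then $z_n\in L_n$, $\|z_n\|\le2$ and $z-z_n\in M_n$. We take $w=(z_n-z_{n-1})_{n\le N}$ with $N$ large.

Let $k\le n<m$, $0<\lambda\le n+1$ and $y\in L_{\max\{k,n-1\}}$. If $\|y+\lambda z_n\|\le4$ and $\lambda\|z_m-z_n\|\le4$, then
\begin{equation}\label{path}
G(y+\lambda z_m)\ge G(y+\lambda z_n)+\varphi(\lambda\|z_m-z_n\|)-2^{1-n}.
\end{equation}
For $n=k$ this is \eqref{G}, since $z_m\in M_{k+1}$. For $n>k$, $z_n$ is within $\ee_n$ of $h$, and $z_m-z_n$ is within $2\ee_n$ of $M^h$. So \eqref{G} applies with an additional error of at most $6\kappa\lambda\ee_n\le2^{-n}$.

Let $\lambda\le1$. Sum \eqref{path}, with $y=y_k$, over a partition $k=n_0<\dots<n_r$. By \eqref{max} and \eqref{F},
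\[
\sum_i\varphi(\lambda\|z_{n_i}-z_{n_{i-1}}\|)\le G(y_k+\lambda z_{n_r})-G(y_k)+2^{2-k}\le\Lambda\psi(2\lambda)+C2^{-k}.
\]
This proves the first estimate. It also shows that $(z_n)$ is Cauchy, and its limit is $z$ because $\bigcap M_n=\{0\}$.

Let $\lambda\ge1$. Put $a_0=k$, and let $a_{i+1}$ be the first $m>a_i$ with $\|z_m-z_{a_i}\|>1/\lambda$, or $\infty$ if there is none. By the first estimate and (i), at most $C\lambda^s$ of the $a_i$ are finite. In any partition, at most $C\lambda^s$ steps $[n,m]$ contain some $a_i$ or have $n<\lambda$. Each of these contributes at most $4\lambda$. For the other steps, $a_i<n<m<a_{i+1}$ for some $i$, and \eqref{path} applies with $y=-\lambda z_{a_i}$. For each $i$ they contribute at most $\kappa+4$ in total.
\end{proof}

\begin{lemma}\label{game}
There are $\theta\in(0,1/8]$ and an even convex $\gamma:W\to[0,\infty)$ such that $\gamma(0)=0$, $\gamma(w)\ge\psi(\|\Sigma w\|)$, and for all $k\ge0$,
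\begin{align}
\gamma(w)&\ge(1-\theta)\gamma(P_kw)+\theta\gamma(w+Q_kw),\label{g1}\\
\gamma(w)&\ge\gamma(P_kw)+\varphi(\|\Sigma Q_kw\|).\label{g2}
\end{align}
For every $k$-lift $w$, $\gamma(tw)\le C(\psi(t)+2^{-k})$ if $0<t\le1$, and $\gamma(tw)\le Ct^{s+1}$ if $t\ge1$.
\end{lemma}

\begin{proof}
Consider the following game, started at $w$. In each round the player, who knows the past, chooses $k\ge0$. With probability $\theta$ the current vector $v$ becomes $v+Q_kv$. Otherwise it becomes $P_kv$ and the player receives $\varphi(\|\Sigma Q_kv\|)$. After the last round the player receives $\psi(\|\Sigma v\|)$. Let $\gamma(w)$ be the supremum of the expected payoff over all strategies of finite length. Then $\gamma$ is even and convex, and
\[
\gamma(w)\ge(1-\theta)\big[\gamma(P_kw)+\varphi(\|\Sigma Q_kw\|)\big]+\theta\gamma(w+Q_kw).
\]
This gives \eqref{g1}. Once $\gamma$ is known to be finite it also gives \eqref{g2}, because $\gamma(w+Q_kw)\ge2\gamma(w)-\gamma(P_kw)$.

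Fix a strategy. The \emph{level} of a coordinate is the number of times it is doubled before it is deleted or the game ends. It is at least $l$ with probability at most $\theta^l$. The undeleted coordinates always form an initial interval on which the number of doublings is non-decreasing. So each deleted piece, and the final vector, has the form $\sum_l2^lP_{I_l}w$, where $I_l$ is an interval of coordinates of level $l$. All these intervals are disjoint.

The measure $\nu(\{i\})=V(\lambda P_iw)-V(\lambda P_{i-1}w)$ has mass $V(\lambda w)$, and $\varphi(\lambda\|\Sigma P_Iw\|)\le\nu(I)$. Therefore
\begin{equation}\label{lev}
\mathbb E\sum_{I\text{ of level }l}\varphi(\lambda\|\Sigma P_Iw\|)\le\theta^lV(\lambda w).
\end{equation}
Let $b_l=\|\Sigma P_{I_l}w\|$ for the intervals of the final vector. By convexity, with weights $2^{-l-1}$, the expected payoff from $tw$ is at most
\[
\sum_l\theta^lV(4^{l+1}tw)+\sum_l\mathbb E\,\psi(4^{l+1}tb_l).
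\]
Since $\theta\le1/8$, this is at most $Ct\sum\|w_i\|$. So $\gamma$ is finite.

Now let $w$ be a $k$-lift. Then $b_l\le4$, and $\mathbb Eb_l^s\le C\theta^l$ by \eqref{lev}. Hence
\[
\mathbb E\,\psi(4^{l+1}tb_l)\le K^{l+2}\psi(t)\,\mathbb Eb_l\le CK^l\theta^{l/s}\psi(t).
\]
Put $K_1=4^{s+1}K$. By Lemma \ref{lift} and (iii), $V(4^{l+1}tw)$ is at most $CK_1^l(\psi(t)+2^{-k})$ for $t\le1$, and at most $CK_1^lt^{s+1}$ for $t\ge1$. These constants do not depend on $\theta$, so both series converge when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\hat g$ be the largest convex function on $W$ such that $\hat g(\sum w^i)\le\sum\gamma(w^i)$ for all finite sequences $(w^i)$ with successive supports. We claim that
\begin{align}
\hat g(w)&\ge(1-\theta)\hat g(P_kw)+\theta\hat g(w+Q_kw),\label{h1}\\
\hat g(w)&\ge\hat g(P_kw)+\max\{0,\ c\varphi(\|\Sigma Q_kw\|/3)-C2^{-k}\}.\label{h2}
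\end{align}
The right sides are convex, so it suffices to bound them by $\sum\gamma(w^i)$ when $w=\sum w^i$. For \eqref{h1}, apply \eqref{g1} to each block.

For \eqref{h2}, first consider successive blocks $v^i$ supported in $[k+2,\infty)$, with at least one index between consecutive supports. Put $u=\sum\Sigma v^i$ and $S=\sum\psi(\|\Sigma v^i\|)$. If $S\le1$, repeated use of \eqref{F} gives $F(y_k+u)\le F(y_k)+S+2^{1-k}\le5$. So $\|u\|\le7$, and \eqref{G} and \eqref{max} give
\begin{equation}\label{gap}
\varphi(\|u\|)\le C(S+2^{-k}).
\end{equation}
If $S>1$, the same argument for $v^i/S$ gives $\|u\|\le7S$, so \eqref{gap} still holds. Now discard zero blocks and apply \eqref{g2} to the first $w^i$ with $Q_kw^i\ne0$. Apply \eqref{gap} to the later blocks with even index, and to those with odd index. Convexity of $\varphi$ yields \eqref{h2}.

Define $g(z)=\sup_{\ee>0}\inf\{\hat g(w):\|\Sigma w-z\|<\ee\}$. This function is even and convex, and $g(0)=0$. It tends to infinity by \eqref{h2} with $k=0$. It is bounded on bounded sets by Lemmas \ref{lift} and \ref{game}, hence Lipschitz on them.

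(a) We may assume $t>0$. Choose $w$ with $\Sigma w$ close to $z$ and $\hat g(w)$ close to $g(z)$. The value $\hat g(w)$ is almost attained by a finite convex combination of block decompositions. So, given $\ee>0$, we have $\hat g(w+v)\le\hat g(w)+\gamma(v)+\ee$ for all large $k$ and all $v\in Q_kW$. Since $\operatorname{dist}(e_n,M_{k+1})\to0$, for large $n$ we can take $v$ to be $t$ times a $k$-lift, with $\Sigma v$ close to $e_n$. Lemma \ref{game} now gives (a).

(b), (c) Pass to a subsequence attaining the upper limit in (c). Choose $w^n$ with $\Sigma w^n-z-e_n\to0$ and $\hat g(w^n)\to g(z)+\Delta$. By \eqref{h2}, the vectors $\Sigma P_kw^n$ are uniformly bounded. So we may assume that $P_kw^n\to v^k$ in the finite dimensional space $P_kW$, for every $k$. The sequence $\hat g(v^k)$ is increasing and bounded, so $z_k=\Sigma v^k$ is Cauchy by \eqref{h2}. Moreover $z-z_k$ is the weak limit of $\Sigma Q_kw^n\in M_k$. Hence $z_k\to z$. Apply \eqref{h1} and \eqref{h2} to $w^n$, use $\hat g\ge g\circ\Sigma$, and let first $n$ and then $k$ tend to infinity.
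\end{proof}

\section{A non-separable example}

We prove Theorem \ref{C}. Let $p'$ be conjugate to $p$, and define $s>1$ by $1/s=1/q+1/p'$.

Let $\Gamma$ be a finite set. For a scalar or vector valued function $v$ on the subsets of $\Gamma$, put $P_Rv(D)=v(D\cup R)$ and $Q_R=I-P_R$. A chain $R_0\subset\dots\subset R_r$ has \emph{differences} $\Delta_i=P_{R_{i-1}}-P_{R_i}$. The only \emph{system} of depth $0$ is $\{I\}$. A system of depth $n+1$ is obtained from one of depth $n$ by replacing each member $\Pi$ by the operators $\Pi\Delta_i$, for a chain depending on $\Pi$. Put
\[
V_n(v)=\sup\Big(\sum_\Pi\|\Pi v\|_\infty^s\Big)^{1/s},\qquad N_a(v)=\Big(\sum_{n\ge0}a^{-ns}V_n(v)^s\Big)^{1/s}\quad(a>2),
\]
where the supremum is over systems of depth $n$. A system has at most $2^{\#\Gamma}$ non-zero members, each of norm at most $2^n$, so $N_a$ is a finite norm. It dominates $\|\cdot\|_\infty$, each $P_R$ is a contraction for it, and
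\begin{equation}\label{low}
\Big(\sum_iN_a(\Delta_iv)^s\Big)^{1/s}\le aN_a(v).
\end{equation}
For scalar $v$, the identity $\Delta_i(vY)=\Delta_iv\cdot P_{R_{i-1}}Y+P_{R_i}v\cdot\Delta_iY$ gives $V_n(vY)\le14^nN_7(v)N_7(Y)$ by induction. Thus
\begin{equation}\label{prod}
N_{15}(vY)\le CN_7(v)N_7(Y).
\end{equation}

Let $U\subset\Gamma$. For $B\subset U$ write $\partial_B=\prod_{t\in B}(-\partial/\partial z_t)$. For smooth functions on $[0,1]^U$, write $v\ll u$ if $|\partial_Bv|\le4^{\#B}\partial_Bu$ for every $B$, including $B=\varnothing$. Put $\|v\|_M=\inf\{u(0):v\ll u\}$. This is subadditive and, by the Leibniz rule, submultiplicative. We regard $v$ as a function of $R\subset\Gamma$ by setting $z=1_{R\cap U}$.

\begin{lemma}\label{maj}
Let $v\ll u$. For every system of depth $n$ and every $D$, we have $|\Pi v(D)|\le4^n\Pi u(D)\le4^n\Pi u(\varnothing)$ and $\sum_\Pi\Pi u(\varnothing)\le u(0)$. In particular $\sum_\Pi\|\Pi v\|_\infty\le4^n\|v\|_M$.
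\end{lemma}

\begin{proof}
We have $Q_{\{t_1,\dots,t_r\}}=\sum_iQ_{t_i}P_{\{t_1,\dots,t_{i-1}\}}$. So any product $P_DQ_{R_1}\cdots Q_{R_n}$ is a sum of operators $P_{D'}\prod_{t\in B}Q_t$ with $B\cap D'=\varnothing$ and $\#B\le n$. Such a term, applied to $v$ at $\varnothing$, is zero or is the integral of $\partial_Bv$ over a face of the cube. This gives the first inequality. It also shows that all such products are non-negative on $u$. The other two inequalities follow from this by telescoping.
\end{proof}

Given $j,\ell\in\mathbb N$ with $k=2^\ell\ge j$, let $\Gamma=\{0,1\}^{<k}$, $m=k/j$ and $\mu(R)=\#R/m$. Call $i\in[0,k)$ \emph{good} if at least half of its $\ell$ binary digits are zero. At least $k/2$ integers are good. For $\omega\in\{0,1\}^k$ let
\[
R_\omega=\{\omega|_i:i<k\},\quad F_\omega=\{\omega|_i:\omega_{i+1}=0\},\quad T_\omega=\{\omega|_i:\omega_{i+1}=1,\ i\text{ good}\}.
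\]

\begin{proposition}\label{phi}
For every $j$ there are $\ell$ and a complex function $\phi$ on the subsets of $\Gamma$ with the following properties. First, $\operatorname{Re}\phi(F_\omega)\ge1/6$ for all $\omega$. Second, if $T=\varnothing$ or $T=T_\omega$, then $\phi_T(R)=\phi(R)e^{\mu(R\cap T)/4}$ satisfies $V_n(\phi_T)\le5\cdot6^n$ for all $n$.
\end{proposition}

We first derive the theorem. In this derivation the constants do not depend on $j$.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: two finite dimensional norms.} Let $Z$ be the space of scalar functions with norm $N_7$. Let $E=(Z^*)^\Gamma$, with $\|x\|_1=\max_t\|x_t\|$ and $P_Rx=(1_{t\notin R}P_R^*x_t)_t$. By duality from \eqref{low}, treating separately the step at which $t$ enters the chain,
\begin{equation}\label{up}
\Big\|\sum_i\Delta_ix^i\Big\|_1\le8\Big(\sum_i\|x^i\|_1^{s'}\Big)^{1/s'}.
\end{equation}
Write $E=\bigoplus_{B\subset\Gamma}E_B$, where $E_B$ is the range of $\prod_{t\in B}Q_t\prod_{t\notin B}P_t$. Put $\Lambda_t(x)=x_t(\phi)$ and $Sx(R)=(\Lambda_t(P_Rx))_t\in\ell_\infty(\Gamma)$. Then $SP_R=P_RS$. Define
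\[
\|x\|_0=N_{15}(Sx)+\ee\sum_B\|x_B\|_1 .
\]
This norm satisfies \eqref{low} with $a=15$. For both norms, the $P_R$ are contractions and $\|\Lambda_t\|\le C$.

Define $M_\omega\in E$ by letting its $t$-th coordinate be evaluation at $F_\omega$ if $t\in T_\omega$, and $0$ otherwise. Then $\|M_\omega\|_1\le1$ and $P_{F_\omega}M_\omega=M_\omega$. Also $SM_\omega=(P_{F_\omega}\phi_{T_\omega})Y$, where
\[
Y(R)=\big(1_{t\in T_\omega\setminus R}\,u(R)\big)_t,\qquad u(R)=e^{-\mu(R\cap T_\omega)/4}.
\]
The $t$-th coordinate of $Y$ is $(1-e^{-1/(4m)})^{-1}Q_tu$. By the positivity in the proof of Lemma \ref{maj}, $\sum_\Pi\|\Pi Y\|_\infty\le8m$. Since $\|\Pi Y\|_\infty\le2^n$ at depth $n$, we get $V_n(Y)\le2^n(8m)^{1/s}$. By \eqref{prod}, $\|M_\omega\|_0\le Cm^{1/s}$ if $\ee$ is small.

For $t\in\Gamma$ let $M_t$ be the average of the $M_\omega$ with $\omega$ extending $t$. Then
\begin{equation}\label{mart}
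M_t=\tfrac12(M_{t0}+M_{t1}),\qquad P_tM_{t0}=M_{t0},\qquad\Lambda_tP_t=0,
\end{equation}
and $\operatorname{Re}\Lambda_t(M_{t1})\ge1/6$ if the length of $t$ is good.

\emph{Step 2: the space.} Choose disjoint sets $I_t$, $t\in\Gamma$, of cardinalities $\aleph_0,\aleph_1,\dots,\aleph_{\#\Gamma-1}$. Form the algebraic direct sum which has one copy of $E_B$ for each $B$ and each point of $\prod_{t\in B}I_t$. For $\alpha\in\prod_{t\in\Gamma}I_t$, let $J_\alpha$ map $E$ onto the summands indexed by the restrictions $\alpha|_B$. Let $\Theta_\alpha$ be the corresponding coordinate map back onto $E$. Then $\Theta_{\alpha'}J_\alpha=P_{\{t:\alpha_t\ne\alpha'_t\}}$. Put
\[
\|y\|_0=\inf\Big\{\sum\|x^i\|_0:\ y=\sum J_{\alpha^i}x^i\Big\},\qquad\|y\|_1=\sup_\alpha\|\Theta_\alpha y\|_1 .
\]
The completions are isomorphic to the $\ell_1$-sum and the $c_0$-sum of the summands. Let $X_j$ be their complex interpolation space with parameter $s/p'$ (see \cite{BL}). It is isomorphic to the $\ell_{q/s}$-sum, hence reflexive. Interpolation gives
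\[
\|J_\alpha M_t\|\le Cm^{1/q},\qquad\|\Lambda_t\Theta_\alpha\|\le C .
\]

For a set $A$, let $\hat P_A$ keep the summands all of whose index entries lie in $A$. With $R=\{t:\alpha_t\notin A\}$, we have $\hat P_AJ_\alpha=J_\alpha P_R$ and $\Theta_\alpha\hat P_A=P_R\Theta_\alpha$. So the differences $D_i=\hat P_{A_i}-\hat P_{A_{i-1}}$ along any chain satisfy \eqref{low} for $\|\cdot\|_0$ and \eqref{up} for $\|\cdot\|_1$. Interpolating each with the trivial estimate for the other norm gives
\begin{equation}\label{pq}
\Big(\sum\|D_iy\|^q\Big)^{1/q}\le C\|y\|,\qquad\Big\|\sum D_iy^i\Big\|\le C\Big(\sum\|y^i\|^p\Big)^{1/p}.
\end{equation}

Let $X=(\bigoplus_jX_j)_{\ell_q}$, with all index sets disjoint from each other and from $\mathbb N$. Let $\hat P_A$ act on $X_j$ as before if $j\in A$, and as $0$ otherwise. Then \eqref{pq} holds in $X$ by Minkowski's inequality. For finite $A$, the $\hat P_A$ are finite rank contractions. They tend strongly to the identity, and by reflexivity so do their adjoints.

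The equivalent norm $|y|=\sup(\sum\|D_iy\|^q)^{1/q}$ satisfies $|y+v|^q\ge|y|^q+\|v\|^q$ whenever $\hat P_Ay=y$ and $\hat P_Av=0$. To see this, intersect a chain with $A$, and then append $A$ and the whole index set. So this norm is AUC of power type $q$. In the same way $X^*$ has an AUC norm of power type $p'$, so $X$ has an AUS norm of power type $p$. Theorem \ref{B} therefore applies to the separable subspaces of $X$.

\emph{Step 3: the obstruction.} Let $|\cdot|$ now be any equivalent norm with $\bar\beta(\tau)\ge c\tau^q$. For $t\in\{0,1\}^{\le k}$ put $n_t(\alpha)=m^{-1/q}|J_\alpha M_t|\le C$. Colour $\alpha$ by the integer parts of all the numbers $kn_t(\alpha)$. There are finitely many colours.

Some $\alpha$ shares its colour with infinitely many points on each coordinate line through it. This is the argument of \cite{Kur}. Call a point $t$-bad if the property fails in direction $t$. Each line in direction $t$ has finitely many $t$-bad points. For the largest $I_t$, fewer than $\#I_t$ points are $t$-bad, so we can fix a value of $\alpha_t$ which none of them takes. Continue with the next largest set, and so on.

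Fix such an $\alpha$ and write $n_t=n_t(\alpha)$. Let $t$ have good length. Take distinct points $\alpha^i$ of the same colour as $\alpha$ which differ from it only at $t$. By \eqref{mart}, $x=m^{-1/q}J_{\alpha^i}M_{t0}$ does not depend on $i$. The functionals $\Lambda_t\Theta_{\alpha^i}$ show that the vectors $x_i=m^{-1/q}J_{\alpha^i}M_{t1}$ are $cm^{-1/q}$-separated. Property $(\beta)$, applied in the ball of radius $\max\{n_{t0},n_{t1}\}+1/k\le C$, gives
\[
\max\{n_{t0},n_{t1}\}\ge n_t+c/m-2/k .
\]
At all other nodes $\max\{n_{t0},n_{t1}\}\ge n_t$. Following the larger successor leads to $\omega$ with $n_\omega\ge cj/2-2$. This is impossible for large $j$.
\end{proof}

It remains to prove Proposition \ref{phi}. We need a set function which is almost additive on sets of bounded mass, vanishes on each $F_\omega$, and is large on each $T_\omega$. As in Ribe's construction \cite{Ri}, the almost additivity comes from entropy.

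For $0\le d\le\ell$, divide $\Gamma$ into \emph{$d$-blocks}. Two nodes lie in the same block if their lengths lie in one interval $[i2^d,(i+1)2^d)$ and their first $i2^d$ terms agree. These partitions are nested, from the singletons at $d=0$ to $\{\Gamma\}$ at $d=\ell$. Let $b_d(t)$ be the $d$-block of $t$. Let $d\ge1$. If the length of $t$ is in the first half of its interval, let $e_d(t)$ consist of the nodes of $b_d(t)$ which begin with $t1$ and have length in the second half. Otherwise let $e_d(t)=\varnothing$. In both cases $e_d(t)$ is a union of $(d-1)$-blocks. Put
\[
w_t(R)=\frac1\ell\sum_{d=1}^\ell\frac{\#(R\cap e_d(t))}{\#(R\cap b_d(t))}\quad(t\in R),\qquad\pi(R)=\frac1m\sum_{t\in R}w_t(R).
\]
Then $0\le\pi\le\mu$ and $\pi(F_\omega)=0$. For $t\in T_\omega$, each zero digit in the length of $t$ contributes $1/(2\ell)$ to $w_t(R_\omega)$, so $w_t(R_\omega)\ge1/4$.

\begin{lemma}\label{add}
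If $R\subset U$, then $\frac1m\sum_{t\in R}|w_t(R)-w_t(U)|\le\mu(U)/\sqrt\ell$.
\end{lemma}

\begin{proof}
Condition the uniform distributions on $R$ and on $U$ on $b_d(t)$, and consider the resulting distributions on $(d-1)$-blocks. The $d$-th terms of $w_t(R)$ and $w_t(U)$ differ by at most their total variation distance. By the chain rule, their relative entropies, averaged over $t\in R$ and summed over $d$, add up to $\log(\#U/\#R)$. The inequalities of Pinsker and Jensen bound the left side by $\mu(R)\sqrt{\log(\#U/\#R)/(2\ell)}\le\mu(U)/\sqrt\ell$.
\end{proof}

For $z\in[0,1]^U$ write $\mu(z)=\frac1m\sum z_t$.

\begin{lemma}\label{log}
For $U\subset\Gamma$ and $0<\ee<1$ there is a smooth $\tilde\pi$ on $[0,1]^U$ such that $0\le\tilde\pi\le\mu$, $|\tilde\pi-\pi|\le2\ee\mu(U)$ on subsets of $U$, and $\|\tilde\pi e^{-\sigma\mu}\|_M\le K_\sigma\log(1/\ee)$ for all $\sigma>0$. Here $K_\sigma$ depends only on $\sigma$.
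\end{lemma}

\begin{proof}
Set $z_t=0$ outside $U$. For a $d$-block $b$ meeting $U$, let $z_b=\sum_{t\in b}z_t$ and $q_b=\sum_{t\in b}\sum_{t'\in e_d(t)}z_tz_{t'}\le z_b^2$. For $\lambda>0$ put $h_b=\lambda/\#(U\cap b)$ and
\[
\pi_\lambda=\frac1{m\ell}\sum_{d\ge1}\sum_bh_bq_be^{-h_bz_b},\qquad g=\frac1{m\ell}\sum_{d\ge1}\sum_b\frac{1-e^{-h_bz_b/2}}{h_b}.
\]
Then $\pi=\int_0^\infty\pi_\lambda\,d\lambda/\lambda$ on subsets of $U$. Let $\tilde\pi$ be the integral over $[\ee,1/\ee]$. Apart from the factor $1/(m\ell)$, a block contributes at most $q_b/z_b\le z_b$ to the full integral, and at most $2\ee\,\#(U\cap b)$ to the omitted part. This proves the first two assertions. It remains to show that $\|\pi_\lambda e^{-\sigma\mu}\|_M\le K_\sigma$.

We have $\pi_\lambda\le\mu$ and $g\le\mu/2$. Let $B\subset b\cap U$, $n=\#B\ge1$ and $y=h_bz_b$. Applying $\partial_B$ to the $b$-th term of $\pi_\lambda$ gives at most $h_b^{n-1}(y+n)^2e^{-y}$ in modulus. Applying it to the $b$-th term of $g$ gives $-h_b^{n-1}2^{-n}e^{-y/2}$. Hence $|\partial_B\pi_\lambda|\le-C4^{\#B}\partial_Bg$ for all $B\ne\varnothing$.

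All terms in the chain rule for $\partial_Be^{-\sigma g}$ are non-negative, and one of them is $-\sigma e^{-\sigma g}\partial_Bg$. So
\[
|\partial_B\pi_\lambda|\,e^{-\sigma\mu}\le K_\sigma4^{\#B}e^{-\sigma\mu/4}\,\partial_Be^{-\sigma g}.
\]
This holds also for $B=\varnothing$. The Leibniz rule now gives $\pi_\lambda e^{-\sigma\mu}\ll K_\sigma e^{-\sigma g-\sigma\mu/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phi}]
Let $\tau=1/j$. On the boundary of the rectangle $[-\tau/4,2]+i[-\tau/4,\tau/4]$, approximate $(\lambda-1)^{-1}$ uniformly by a Laurent polynomial, using Runge's theorem. Integrating against $e^{-\lambda x}$ gives a polynomial
\[
\Phi(x)=e^{-x}+\int e^{-\lambda x}\,d\chi(\lambda),
\]
where $\chi$ is a measure on that boundary with $\|\chi\|\le e^{-j}$. Put $\phi=\Phi(\pi)e^{-\tau\mu}$. Since $\pi(F_\omega)=0$ and $\mu(F_\omega)\le j$, we have $\operatorname{Re}\phi(F_\omega)\ge1/(2e)\ge1/6$.

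Below, $K$ denotes constants depending only on $j$ and $s$, and not on $\ell$. Fix $\omega$, $T\in\{\varnothing,T_\omega\}$ and a system of depth $n$. Let $a_1\ge a_2\ge\dots$ be the numbers $\|\Pi\phi_T\|_\infty$. The sum $a_1+\dots+a_r$ is a combination, with unimodular coefficients, of at most $N=2^nr$ values $\phi_T(R)$.

Given $L\ge1$, let $U$ be the union of $R_\omega$, of those sets $R$ with $\mu(R)\le L$, and of a subset of mass between $L$ and $L+1$ of each of the others. Then $\mu(U)\le j+N(L+1)$. Since $|\phi_T|\le Ke^{-\tau\mu/2}$, replacing each $R$ by $R\cap U$ changes the sum by at most $KNe^{-\tau L/2}$. Write $v_T=e^{\mu(\cdot\cap T)/4}$. Then $v_T\ll e^{j/2}/v_T$, so $\|v_T\|_M\le e^{j/2}$. We estimate the sum in two ways.

First take $L=N$, and replace $\pi$ by the function $\tilde\pi$ of Lemma \ref{log} with $\ee=(2N)^{-3}$. The total error is at most $K$. Since $\tilde\pi^ie^{-\tau\mu}=(\tilde\pi e^{-\tau\mu/i})^i$, Lemma \ref{maj} gives
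\[
ra_r\le K4^n\log^{K}(3N)\le K5^n\log^{K}(3r).
\]
As $s>1$, there are $n_0$ and $r_0$, independent of $\ell$, with the following properties. For $n\ge n_0$ we have $V_n(\phi_T)\le K5^n\le6^n$. For $n<n_0$ we have $\sum_{r>r_0}a_r^s\le1$.

Now let $n<n_0$ and $r=r_0$. Fix $L$, independent of $\ell$, so that passing to $U$ costs at most $1$. Let $\nu(z)=\frac1m\sum c_tz_t$, where $c_t=w_t(R_\omega)$ on $R_\omega$ and $c_t=w_t(U)$ on the rest of $U$. By Lemma \ref{add}, $|\pi-\nu|\le2\mu(U)/\sqrt\ell$ on subsets of $U$. So for large $\ell$, replacing $\pi$ by $\nu$ costs at most $1$ more.

We have $0\le c_t\le1$, and $c_t\ge1/4$ on $T$. Hence $\|e^{-\nu-\tau\mu}v_T\|_M\le1$. For $\lambda$ on the contour, $e^{-\lambda\nu-\tau\mu}\ll|e^{-\lambda\nu-\tau\mu}|$. Thus $\|\Phi(\nu)e^{-\tau\mu}v_T\|_M\le1+e^{-j}e^{j/2}\le2$. By Lemma \ref{maj}, $a_1+\dots+a_{r_0}\le2\cdot4^n+2$. Therefore $V_n(\phi_T)\le2\cdot4^n+3\le5\cdot6^n$.
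\end{proof}

\section{Remarks}

Theorem \ref{B} does not extend to operators as stated. Let $1<p_n\le2$, $X=(\bigoplus\ell_{p_n})_{\ell_2}$ and $A=\bigoplus2^{-n}I_{\ell_{p_n}}$. Then $A$ is AUC of power type $2$, and $Sz(A)\le\omega$ as in \cite[Section 7]{CD}. The countably branching tree of height $2^k$ embeds into $\ell_{p_n}$ with distortion at most $4$ when $k\le1/(p_n-1)$. By the proof of \cite[Proposition 6.4]{CD}, the $(\beta)$ modulus of $A$ for any equivalent norm satisfies $\beta(c2^{-n})\le Cn(p_n-1)$. If $p_n\to1$ quickly, this excludes every power type.

Two questions remain open. We do not know whether separability is needed in Theorem \ref{A}. We also do not know whether every reflexive space with $Sz(X)\le\omega$ and an AUC norm of power type $q$ has $(\beta)$ norms of all power types greater than $q$.

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
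\bibitem{C1} R. M. Causey, \emph{An alternate description of the Szlenk index with applications}, Illinois J. Math. 59 (2015).
\bibitem{C2} R. M. Causey, \emph{Power type $\xi$-asymptotically uniformly smooth and $\xi$-asymptotically uniformly flat norms}, arXiv:1705.09834.
\bibitem{CD} R. M. Causey and S. J. Dilworth, \emph{$\xi$-asymptotically uniformly smooth, $\xi$-asymptotically uniformly convex, and $(\beta)$ operators}, arXiv:1607.01362.
\bibitem{DKLR} S. J. Dilworth, D. Kutzarova, G. Lancien and N. L. Randrianarivony, \emph{Equivalent norms with the property $(\beta)$ of Rolewicz}, arXiv:1506.07978.
\bibitem{DKRRZ} S. J. Dilworth, D. Kutzarova, N. L. Randrianarivony, J. P. Revalski and N. V. Zhivkov, \emph{Compactly uniformly convex spaces and property $(\beta)$ of Rolewicz}, J. Math. Anal. Appl. 402 (2013).
\bibitem{FHBL} Z. Fang, T. Hu, M. Bao and Q. Liu, \emph{A martingale proof of simultaneous convex and smooth renorming}, arXiv:2611.30792.
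\bibitem{GKL} G. Godefroy, N. J. Kalton and G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{KOS} H. Knaust, E. Odell and Th. Schlumprecht, \emph{On asymptotic structure, the Szlenk index and UKK properties in Banach spaces}, Positivity 3 (1999).
\bibitem{Kur} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951).
\bibitem{Kut} D. Kutzarova, \emph{An isomorphic characterization of property $(\beta)$ of Rolewicz}, Note Mat. 10 (1990).
\bibitem{M} V. D. Milman, \emph{Geometric theory of Banach spaces II}, Uspekhi Mat. Nauk 26 (1971).
\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{Trees and branches in Banach spaces}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{Pi} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975).
\bibitem{Pr} S. Prus, \emph{Nearly uniformly smooth Banach spaces}, Boll. Un. Mat. Ital. B (7) 3 (1989).
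\bibitem{Ra} M. Raja, \emph{On weak$^*$ uniformly Kadec--Klee renormings}, Bull. Lond. Math. Soc. 42 (2010).
\bibitem{Ri} M. Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. 73 (1979).
\end{thebibliography}

\end{document}
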